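\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\sgn}{sgn}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cN{\mathcal N}\def\sP{\mathsf P}\def\sJ{\mathsf J}

\title{Enumeration of labelled planar Laman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count labelled planar Laman graphs, that is, planar graphs which are minimally rigid in the plane. We give a system of equations from which their number $\ell_n$ is computed in polynomially many operations, and we prove that $\ell_n\sim c\,n^{-4}(\log n)^{-2}\gamma^n n!$. In particular the sequence is not $P$-recursive. Along the way we count 3-connected planar Laman graphs, and Laman maps with prescribed vertex degrees.
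\end{abstract}

\section{Introduction}

The number of labelled planar graphs on $n$ vertices is asymptotic to $g\,n^{-7/2}\gamma^n n!$, by a theorem of Gim\'enez and Noy \cite{gn}. Estimates of this shape also hold for 2-connected \cite{bgw}, cubic \cite{bklm} and 4-regular \cite{nrr,nrr2} planar graphs. Prescribing the ratio of edges to vertices changes the exponent to $-4$ \cite{gn}.

A graph on $n\ge2$ vertices is a \emph{Laman graph} if it has $2n-3$ edges and any $k\ge2$ vertices span at most $2k-3$ edges. These are the generically minimally rigid graphs in the plane \cite{laman}, and the planar ones are exactly the graphs of pointed pseudo-triangulations \cite{haas}. The asymptotic number of all labelled Laman graphs was found recently by Gruda and Peled \cite{gp}. For \emph{planar} Laman graphs there are methods of generation: they can be built by planar Henneberg steps \cite{haas}, and the non-crossing ones on a given point set can be listed \cite{avis}. To our knowledge, neither a counting scheme nor an asymptotic estimate was known. The difficulty is that the definition constrains every subset of vertices.

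Here we solve both problems. Let $\ell_n$ be the number of labelled planar Laman graphs on $n$ vertices. The main result is the following.

\begin{theorem}\label{th:main}
There are constants $c,\gamma>0$ such that
\[
\ell_n\sim c\cdot n^{-4}(\log n)^{-2}\,\gamma^n\,n!.
\]
\end{theorem}

The logarithm separates this class from those above, and has the following consequence.

\begin{corollary}\label{coro}
The sequence $(\ell_n)$ is not $P$-recursive.
\end{corollary}

The estimate is derived from an exact enumeration.

\begin{theorem}\label{th:exact}
The generating functions of planar Laman graphs and of 3-connected planar Laman graphs are determined by Equations \eqref{eq:U} and \eqref{eq:sys}--\eqref{eq:link}. Their first $n$ coefficients can be computed with a number of arithmetic operations polynomial in $n$.
\end{theorem}

Our plan rests on the idea by which Noy, Requil\'e and Ru\'e \cite{nrr} counted 4-regular planar graphs. Their 3-connected cores have two kinds of edges, so that a univariate count of maps does not determine them. They count maps with a secondary parameter, invert a change of two variables to isolate the cores, and reassemble the cores into graphs. The cores of Laman graphs also have two kinds of edges, which we call bars and chords. Our secondary parameter is the number of vertices of degree 2.

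Laman maps had not been counted either. We begin with larger classes of maps, which are encoded by trees through the bijection of Bernardi \cite{bernardi} and Albenque and Poulalhon \cite{ap}. We then tune the vertex weights so that all overly dense submaps cancel, in the spirit of the substitution used by Bouttier and Guitter \cite{bg} for irreducible maps. The resulting system is solved by means of a positive integral equation on two intervals, of the kind studied in \cite{aek}. The singularity occurs when the intervals touch. A factor $(\log n)^{-2}$ was found earlier, by other means, for maps with a weighted spanning forest \cite{bmc}. The order of the steps is as follows.

\begin{center}
\begin{tabular}{c}
\fbox{Blossoming trees $\Longrightarrow$ Laman maps (Section 2)}\\
$\Downarrow$ \hskip5cm $\Downarrow$\\
\fbox{Cores and graphs (Section 3)}\quad\fbox{Analytic solution (Sections 4, 5)}\\
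$\Downarrow$ \hskip5cm $\Downarrow$\\
\fbox{Asymptotic number of planar Laman graphs (Section 6)}
\end{tabular}
\end{center}

The constant $\gamma$ is characterised in Section \ref{sec:asym} through the integral equation. We have not evaluated $\gamma$ or $c$ numerically, and no proof depends on a computer calculation.

Theorem \ref{th:exact} is proved in Section \ref{sec:graphs}. Theorem \ref{th:main} and its corollary are proved in Section \ref{sec:asym}.

\section{Counting Laman maps}\label{sec:maps}

Maps are connected and drawn on the oriented sphere. An unrooted map is weighted by the inverse of its number of automorphisms. A \emph{Laman map} is an embedded Laman graph with at least three vertices. Let $F$ be the generating function of unrooted Laman maps, where $t_d$ marks vertices of degree $d\ge2$, and let $F_d=\partial F/\partial t_d$.

\subsection{Pointed maps}

A \emph{pointed map} is a map, possibly with loops and multiple edges, with a special vertex $r$. The other vertices form a set $V$, and each has a \emph{type}, 1 or 2. A vertex of type $i$ and degree $j$ has weight $s_{i,j}$, where $s_{2,1}=0$.

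For $Y\subseteq V$, let $\df(Y)$ be the sum of the types in $Y$ minus the number of edges spanned by $Y$. This function is submodular. Let $\leg(Y)$ be the number of edges between $Y$ and $r$. In the following classes $r$ has degree $d$, and $Y$ ranges over the non-empty subsets of $V$.

\begin{itemize}
\item $\cA_d$, $d\ge1$: there is no loop at $r$, $\df(Y)\ge1$, and $\df(V)=1$. We add to $\cA_2$ the map consisting of one loop.
\item $\cB_d$, $d\ge2$: if there are $\lambda$ loops at $r$, then $\df(Y)\ge1$, $\df(V)=2-\lambda$, and $\df(Y)\ge2-\lambda$ whenever $\leg(Y)=\leg(V)$. The case $\lambda=2$ means that $V=\emptyset$ and $d=4$.
\item $\cC_d$, $d\ge2$: there is no loop at $r$, and $\df(Y)\ge\leg(Y)+1$, with equality for $Y=V$.
\end{itemize}
The series $A_d$ and $B_d$ count the maps in $\cA_d$ and $\cB_d$ rooted at a half-edge of $r$. The series $C_d$ counts unrooted maps in $\cC_d$.

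We use two known facts. Consider a map with a marked vertex and prescribed in-degrees, and call an orientation \emph{accessible} if all vertices can be reached from the marked one. By \cite{hakimi}, an accessible orientation exists if and only if every non-empty set of vertices spans at most as many edges as the sum of its in-degrees, with equality for the whole set and strict inequality for sets avoiding the marked vertex.

Now mark a face as well. By \cite{felsner} and \cite[Corollary 2.4]{ap}, the maps admitting an accessible orientation are in bijection with \emph{blossoming trees} having the same in- and out-degrees. These are plane trees directed away from the marked vertex and carrying outgoing half-edges (\emph{buds}) and incoming half-edges (\emph{stems}). The map is recovered by matching buds and stems cyclically, like parentheses. Unmatched stems are left dangling in the marked face.

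Give weight $b$ to buds and $1/b$ to stems, and let the in-degree of a vertex be its type. An outgoing half-edge is either a bud or leads to a subtree, so its series $U=U(b)$ satisfies
\begin{equation}\label{eq:U}
b+\frac{\varphi(U)}{b}=y(U),
\end{equation}
where $y(u)=u-\sum_j s_{1,j}u^{j-1}$ and $\varphi(u)=\sum_j(j-1)s_{2,j}u^{j-2}$. For each number of vertices, $U$ is a Laurent series in $b$. Put
\[
P=\int_0^U\Big(b+\frac{\varphi(u)}b-y(u)\Big)du,\qquad
G=\int_0^U u\Big(b+\frac{\varphi(u)}b-y(u)\Big)du .
\]

\begin{lemma}\label{lem:trees}
We have $A_d=d\,[b^d]P$, $B_d=d(d-1)[b^{d-1}]G$ and $C_d=[b^{-d}]P$.
\end{lemma}

\begin{proof}
Let $\theta=\sum_js_{2,j}\,\partial/\partial s_{2,j}$. It multiplies the weight of a map by its number $n_2$ of vertices of type 2. Both integrands vanish at $u=U$, so
\[
\theta P=\frac1b\sum_js_{2,j}U^{j-1},\qquad (b\partial_b+\theta)P=bU,\qquad (b\partial_b+\theta)G=\frac{bU^2}2 .
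\]

\emph{Equation for $A_d$.} Mark $r$ and give it in-degree $d-1$. The maps with an accessible orientation are exactly those in $\cA_d$, and they have $d+n_2$ faces. In the tree, $r$ carries $d-1$ stems and one outgoing half-edge. Hence $(d+\theta)A_d=d\,[b^{d-1}]U=d\,(d+\theta)[b^d]P$.

\emph{Equation for $B_d$.} Give $r$ in-degree $d-2$. The condition for the set $Y\cup\{r\}$ is $\df(Y)\ge2-\lambda-\leg(V)+\leg(Y)$, so we obtain $\cB_d$. There are $d-1+n_2$ faces. Hence $(d-1+\theta)B_d=\binom d2[b^{d-2}]U^2$, which gives the claim.

\emph{Equation for $C_d$.} Erase $r$, leaving $d$ incoming half-edges in the marked face. Mark a vertex of type 2 and lower its in-degree to 1. Whichever vertex is marked, the conditions for an accessible orientation are those defining $\cC_d$. Rooting the tree at the stem of the marked vertex gives $\theta C_d=[b^{-d}]\theta P$. Finally, $C_d$ and $[b^{-d}]P$ both vanish when all the $s_{2,j}$ do.
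\end{proof}

\subsection{Removing dense submaps}

We discard the maps with $V=\emptyset$ by setting $A_2^*=A_2-1$ and $B_4^*=B_4-2$, with $A_d^*=A_d$ and $B_d^*=B_d$ otherwise.

\begin{lemma}\label{lem:cancel}
There are series $s_{i,j}$ in the $t_d$ such that $A_d^*=0$ and $B_d^*=t_d$ for all $d$. For these weights, $C_d=F_d$.
\end{lemma}

\begin{proof}
Up to terms with $|V|\ge2$, we have $A^*_d=s_{1,d}+d\,s_{2,d+2}$, and $B_d^*-s_{2,d}$ is a multiple of $A_{d-2}^*$ (zero if $d=2$). So the equations can be solved by induction on the degree in the $t_d$.

In each class, $\df(Y)$ is bounded below by a non-decreasing function of $\leg(Y)$, with equality for $V$. Take a map in one of the classes, and $i\in\{1,2\}$ such that $\df(Y)\ge i$ for all non-empty $Y$. Call $Y$ \emph{tight} if $\df(Y)=i$. A tight set is connected. If $Y_0$ is tight and meets $Y$, then $\df(Y\cup Y_0)\le\df(Y)$ by submodularity. Hence maximal tight sets are disjoint, and it suffices to check the conditions of the class on sets that split none of them.

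Let $Y_0$ be a maximal tight set, and let $Z$ be the set of vertices inside a face of the submap spanned by $Y_0$, other than the face containing $r$. Since $Z$ has no neighbours outside $Y_0\cup Z$,
\[
\df(Y_0\cup Z)+\df(V\setminus Z)=\df(Y_0)+\df(V).
\]
As $\leg(V\setminus Z)=\leg(V)$, we have $\df(V\setminus Z)\ge\df(V)$. Thus $Y_0\cup Z$ is tight and $Z=\emptyset$. So all the edges leaving $Y_0$ lie in one face, and $Y_0$ can be contracted to a vertex of type $i$.

Contracting all maximal tight sets gives a map in the same class, whose tight sets are single vertices. Conversely, the same inequality shows that the contracted vertices can be re-expanded independently of one another, in any way that makes each of them a tight set with no subset of smaller deficiency.

Take $i=1$. The expansions of a vertex of degree $j$ are counted by $A_j^*=0$. So maps containing a set with $\df(Y)=1$ have total weight zero, and $B_d^*$ and $C_d$ count only maps with $\df(Y)\ge2$ throughout.

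Now take $i=2$ in $\cC_d$. The expansions of a vertex of degree $j\ge2$ are counted by $B_j^*=t_j$. The contracted maps are those where $\df(Y)\ge3$ for $|Y|\ge2$, and $\df(Y)+2-\leg(Y)\ge3$ with equality for $V$. These are the Laman maps pointed at a vertex of degree $d$. In particular, no vertex of degree 1 occurs.
\end{proof}

Let $t(b)=\sum_{d\ge2}t_db^{d-2}$ and $\Pi(b)=\sum_{d\ge2}F_db^{1-d}$. Series are graded by their degree in the $t_d$, and a subscript $b$ denotes a derivative.

\begin{theorem}\label{th:maps}
Given series $y$ and $\varphi$, define $U$ by \eqref{eq:U} and put
\[
W=\Big(b-\frac{\varphi(U)}b\Big)U_b,\qquad \Sigma=2U+W,\qquad N=U^2+UW.
\]
There is a unique pair of power series $y(u)$, $\varphi(u)$, equal to $u$ and $0$ in degree zero, such that the parts with non-negative powers of $b$ satisfy
\begin{equation}\label{eq:sys}
[b^{\ge0}]\,\Sigma=3b,\qquad [b^{\ge0}]\,N=2b^2+t(b).
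\end{equation}
For this pair $N=2b^2+t(b)+O(b^{-3})$, and
\begin{equation}\label{eq:Pi}
\Sigma=3b+\Pi_{bb}.
\end{equation}
\end{theorem}

\begin{proof}
Differentiation gives $(b^2P_b)_b=b\Sigma$ and $(b^2G_b)_b=bN$. With the weights of Lemma \ref{lem:cancel}, all the identities follow from Lemma \ref{lem:trees}.

For uniqueness, let $y_n,\varphi_n$ be the parts of degree $n$. Up to terms determined by lower degrees, $U_n=\varphi_n(b)/b-y_n(b)$. Since $N=U\Sigma-U^2$, in the same sense
\[
\Sigma_n=\varphi_n'-2y_n-by_n',\qquad N_n-b\Sigma_n=\varphi_n-by_n .
\]
So \eqref{eq:sys} prescribes these two power series. The derivative of the second minus the first is $y_n$, and then $\varphi_n$ is known.
\end{proof}

\section{Cores and labelled planar Laman graphs}\label{sec:graphs}

We now specialise to $t_2=q+w$ and $t_d=q$ for $d\ge3$. Thus $q$ marks vertices, and $w$ marks an arbitrary subset of the vertices of degree 2.

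A \emph{network} is a graph with two ordered, unlabelled \emph{poles}, which is planar after joining the poles. It is \emph{rigid} if it is a Laman graph. It is \emph{flexible} if it has at least three vertices, its poles are not adjacent, and joining them gives a Laman graph. We write $\df$ for twice the number of vertices minus the number of edges.

A subset of a rigid network containing both poles has $\df\ge3$. In a flexible network it has $\df\ge4$. Equality holds for the whole network, and subsets with one pole have $\df\ge2$. It follows that replacing a rigid network by an edge, or deleting a flexible network except for its poles, neither creates nor destroys the Laman property. If a Laman graph is split at two vertices into two networks, their deficiencies add up to 7. Hence one is rigid and the other is flexible.

A \emph{core} is a 3-connected map whose edges are divided into \emph{bars} and \emph{chords}, so that the bars form a spanning Laman graph. Let $T(z,v)$ count unrooted cores, where $z$ marks vertices and $v$ marks chords, and put
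\[
\tau_0=\frac{2zT_z-3T}{z^2},\qquad \tau_1=\frac{T_v}{z^2}.
\]
Both series have non-negative coefficients.

Let $R(x)$ and $D(x)$ be the exponential generating functions of rigid and flexible networks, so that
\[
x^2D(x)=\sum_{n\ge3}(4n-6)\,\ell_n\frac{x^n}{n!}.
\]
Let $\widehat R(q,w)$ and $\widehat D(q,w)$ count the same networks embedded with both poles on the outer face. Poles carry no weight.

\begin{lemma}\label{lem:networks}
With $\tau_0,\tau_1$ evaluated at $(z,v)=(xR^2,D)$,
\begin{equation}\label{eq:graphs}
1+D=\exp(z+\tau_0),\qquad R=(1+D)(1+R\tau_1).
\end{equation}
With $\tau_0,\tau_1$ evaluated at $(z,v)=(q\widehat R^2,\widehat D)$,
\begin{equation}\label{eq:netmaps}
\frac{\widehat D}{1+\widehat D}=z+w+2\tau_0,\qquad \widehat R=(1+\widehat D)^2(1+2\widehat R\tau_1).
\end{equation}
Moreover,
\begin{equation}\label{eq:link}
\begin{aligned}
2F_w&=(q+w)^2+q^2(\widehat R-1),\\
4qF_q+4wF_w-6F&=q^2\widehat D+2qw(q\widehat R+w)+w^2(q+w).
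\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Laman graphs with at least three vertices are 2-connected. Hence each network is an edge, a series composition, a parallel composition, or the result of substituting networks for the non-root edges of a 3-connected graph whose root is deleted \cite{walsh}.

\emph{Equations \eqref{eq:graphs}.} A series composition of $k$ networks has $\df\ge k+2$. So it is flexible and made of two rigid networks, which gives the term $z$. In a parallel composition all components are flexible, except for exactly one when the network is rigid.

In the 3-connected case the substituted networks are rigid or flexible, and accordingly we call the edges bars or chords. The root is a bar for a flexible network and a chord for a rigid one. By the remarks above, the bars must form a spanning Laman graph, and this is sufficient. A core with $n$ vertices has $2n-3$ bars, so substituted cores are counted by $R^{-3}T(xR^2,D)$. We root by differentiating in $R$ or in $D$, and divide by $x^2$. The two directions of the root compensate for the two embeddings of a 3-connected graph. This gives $\tau_0$ and $R\tau_1$.

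\emph{Equations \eqref{eq:netmaps}.} Sets of parallel components become sequences, and both embeddings of a core count. An inner vertex of degree 2 arises only from two edges in series, which gives the term $w$.

\emph{Equations \eqref{eq:link}.} Deleting a vertex of degree 2 leaves a rigid network. Its poles had degree at least 3, unless the map was a triangle. This is the first equation. Both sides of the second count rooted Laman maps. On the right they are classified by whether none, one or both of the ends of the root are marked by $w$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:exact}.}
The recursion in Theorem \ref{th:maps} gives $F(q,w)$, and then \eqref{eq:link} gives $\widehat R$ and $\widehat D$. The change of variables
\[
z=q\widehat R^2=q+\cdots,\qquad v=\widehat D=q+w+\cdots
\]
is invertible, so \eqref{eq:netmaps} determines $\tau_0$, $\tau_1$ and $T$. The 3-connected planar Laman graphs are counted by $T(z,0)/2$. Finally, \eqref{eq:graphs} is solved by iteration.

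To reach $n$ vertices we may set $t_d=0$ for $d\ge n$. Every step is then a truncated operation on Laurent polynomials in at most three variables, with degrees polynomial in $n$. \qed

\section{The analytic solution}\label{sec:analytic}

From now on $A$ and $B$ are numbers. Let $p=(A,B,\delta)$ with $0<\delta<\min(A,B)$, and put $I=[-A,-\delta]$, $O=[\delta,B]$ and $J=I\cup O$. Define
\[
Q(\zeta)=\frac{(\zeta^2-\delta^2)(\zeta+A)}{\zeta-B}=(\zeta+\zeta_0)^2-4\mu-\frac{4\nu}{B-\zeta},
\]
so that
\[
\zeta_0=\frac{A+B}2,\qquad 16\mu=(A+B)(A-3B)+4\delta^2,\qquad 4\nu=(B^2-\delta^2)(A+B).
\]
Let $\omega=\sqrt Q$ be the branch analytic off $J$ and asymptotic to $\zeta$, and let $\rho=\sqrt{|Q|}/(2\pi)$ on $J$. Then $\omega$ jumps by $4\pi i\rho$ across $I$ and by $-4\pi i\rho$ across $O$.

For $s\in J$ let $(Ku)(s)=\int u(t)\rho(t)(s-t)^{-2}dt$, integrated over the interval not containing $s$. The basic equation is
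\begin{equation}\label{eq:h}
h=1+K(1/h).
\end{equation}
On functions with $1\le h\le H:=1+\max K1$, the right-hand side contracts the uniform norm of $\log h$ by the factor $1-1/H$. So there is a unique positive solution, and it is analytic in $p$. We shall use the positive operator
\[
\sP u=h^{-1}K(u/h),\qquad\text{which satisfies}\quad \sP1=1-1/h .
\]

With $m=\rho/h$, set
\[
U(\zeta)=\zeta+\zeta_0+\int_O\frac{m(t)\,dt}{t-\zeta},\qquad
b(\zeta)=\zeta+\zeta_0+\int_I\frac{m(s)\,ds}{s-\zeta},
\]
\[
q=\nu/b'(B),\qquad w=\mu,\qquad \beta=b(B).
\]
Equation \eqref{eq:h} says that $U'=h$ on $I$ and $b'=h$ on $O$. Taking imaginary parts shows that $U'\ne0$ for $\Re\zeta\le0$ and $b'\ne0$ for $\Re\zeta\ge0$.

Let $\Gamma$ be the boundary of a large half-disc $\{\Re\zeta\le0,\ |\zeta|\le \text{const}\}$. The symbol $\oint$ includes the factor $1/(2\pi i)$. Define
\[
y=2b-\omega/U',\quad \varphi=b(y-b),\quad W=\omega/b',\quad \Sigma=2U+W,\quad N=U^2+UW .
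\]
These satisfy the same relations as in Theorem \ref{th:maps}. We say that $p$ is \emph{small} if $(\mu,\nu,B+\zeta_0)$ is close to $(0,0,1)$.

\begin{lemma}\label{lem:ident}
For small $p$, these functions are the sums of the series in Theorem \ref{th:maps} for $t(b)=w+q/(\beta-b)$. Moreover,
\begin{equation}\label{eq:Fw}
F_w=\frac{2\pi^2}3\int_I\frac{\rho^3}{h^2}.
\end{equation}
\end{lemma}

\begin{proof}
The jumps cancel in $y$ across $I$ and in $\Sigma$ across $O$, and the remaining singularities at the endpoints are removable. So $y$ and $\varphi=(y^2-Q/U'^2)/4$ are analytic near $I$, and $\Sigma$ is analytic near $O$. So is $N=(\Sigma^2-Q/b'^2)/4$, apart from a pole at $B$ with principal part that of $q/(\beta-b)$.

Around $I$ we have $\oint\Sigma\,db=-\oint y\,dU=0$, so $\Sigma=3b+O(b^{-2})$ at infinity. Also $W=b-2w/b+O(b^{-2})$, because $W\,db=\omega\,d\zeta$. Hence $N=2b^2+w+O(1/b)$.

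The definitions say that $b-\zeta-\zeta_0$ is the singular part of $\omega/(2U')$ at $I$, and that $U-\zeta-\zeta_0$ is the singular part of $-\omega/(2b')$ at $O$. Write these parts as Cauchy integrals over the circles of radius $1/4$ about 0 and 1, in the variable $\zeta+\zeta_0$. We get a fixed-point equation that makes sense for complex $(\mu,\nu,B+\zeta_0)$. At $\mu=\nu=0$ it has the solution $U=b=\zeta+\zeta_0$, and its derivative vanishes there.

By the implicit function theorem, the solution is analytic in $(\mu,\nu,B+\zeta_0)$ near $(0,0,1)$. Hence it is analytic in $(w,q,\beta)$. We have shown that \eqref{eq:sys} holds on the circle $|b|=1/2$. So the Taylor coefficients in $(q,w)$ obey the recursion of Theorem \ref{th:maps}.

Finally, by \eqref{eq:Pi},
\[
2F_w=\oint b^2\Sigma\,db=\oint\Big(b^2\omega-\frac23b^3U'\Big)d\zeta .
\]
Substituting $b=(y+\omega/U')/2$, the integrand is $\omega^3/(6U'^2)$ plus a function analytic near $I$. Collapsing the contour gives \eqref{eq:Fw}.
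\end{proof}

We next vary $p$. A dot denotes the variation at fixed $\zeta$. The variations at fixed $b$ and at fixed $U$ are
\[
\partial^bX=\dot X-X'\dot b/b',\qquad \partial^UX=\dot X-X'\dot U/U'.
\]
Put $\Omega=\dot Ub'-\dot bU'$ and $\Delta=\omega\Omega$. Let $\Theta$ be a primitive of $-2\Omega-\dot\omega$, and put
\[
a=\Theta+\omega\dot U/U',\qquad c=\Theta+\omega\dot b/b',\qquad\text{so that}\quad \Delta=(a-c)U'b'.
\]
Differentiating, $a'=U'\partial^Uy$ and $c'=-b'\partial^b\Sigma$. Hence $a$ is analytic near $I$, $c$ is analytic near $O$, and $\Theta$ is single-valued off $J$. We normalise by $c(\infty)=0$. Let $u$ be the function equal to $a$ on $I$ and to $c$ on $O$.

\begin{lemma}\label{lem:linear}
We have
\begin{equation}\label{eq:u}
hu=S\,\mathbf 1_I+K(u/h),\qquad S(\zeta)=\dot w+\frac{\dot q}{B-\zeta}-\frac{q\dot\beta}{b'(B)(B-\zeta)^2}.
\end{equation}
The map $p\mapsto(q,w,\beta)$ is a local diffeomorphism everywhere. If $\dot\beta=0$, then
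\begin{equation}\label{eq:Delta}
\Delta(\zeta)=\dot w+\frac{\dot q\,b'(B)}{B-\zeta}+\int_J\frac{\sgn(s)\,u'(s)\rho(s)}{s-\zeta}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega=b'\partial^bU=-U'\partial^Ub$, $\varphi=by-b^2$ and $N=U\Sigma-U^2$. These give
\begin{equation}\label{eq:two}
cb'-(ab)'=-U'\partial^U\varphi,\qquad aU'-(cU)'=b'\partial^bN .
\end{equation}
The function $cb'=\Theta b'+\omega\dot b$ is analytic off $I$ and vanishes at infinity. The function $aU'=\Theta U'+\omega\dot U$ is analytic off $O$. The principal parts of $b'\partial^bN$ at $B$ and at infinity add up to $S$. Comparing singular parts,
\[
cb'=\int_I\frac{am\,ds}{(s-\zeta)^2},\qquad aU'=S+\int_O\frac{cm\,dt}{(t-\zeta)^2},
\]
which gives \eqref{eq:u}.

By \eqref{eq:two}, $\Delta=U'(U'\partial^U\varphi-a'b)=b'(b'\partial^bN+c'U)$. These expressions display the jumps and the pole of $\Delta$, and prove \eqref{eq:Delta}.

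Suppose that $\dot q=\dot w=\dot\beta=0$. Then $u=\sP u$, so $u=0$ and $\Omega=0$. Thus $\dot U/U'=\dot b/b'$ is analytic and bounded in both half-planes, and is a constant $\chi$. Consequently the branch points $-A,-\delta,\delta,B$ all move with velocity $-\chi$. Comparing $\delta$ and $-\delta$ gives $\chi=0$, and so $\dot p=0$.
\end{proof}

In what follows, indices $i,j,l\in\{q,w\}$ refer to derivatives with $\beta$ fixed. Thus $S_w=1$ and $S_q=1/(B-\zeta)$. By \eqref{eq:u} and $\sP1=1-1/h$, we have $0\le u_i\le\max_IS_i$.

\begin{lemma}\label{lem:cubic}
The series $F$ continues analytically along every path in the parameter space, and
\begin{equation}\label{eq:derivs}
F_{ij}=\int_IS_i\,u_j\,m,\qquad F_{ijl}=\oint_\Gamma\frac{\Delta_i\Delta_j\Delta_l}{(U'b')^2}\,\frac{d\zeta}{\omega}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides are analytic in $p$, so it is enough to prove the formulas for small $p$. By \eqref{eq:Pi}, the function $\hat c_j=-\partial_j^b\Pi$ satisfies $d\hat c_j=c_j\,db$. Hence $\hat c_j=\int_Ia_jm\,(s-\zeta)^{-1}ds$. Since $F_w=[b^{-1}]\Pi$ and $F_q=\Pi(\beta)$, the first formula follows.

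Now integrate over $|b|=1/2$. Call a function \emph{inner} if it is analytic in $U$ inside this curve, and \emph{outer} if it is analytic and bounded outside. Let $\hat a_j=\int a_j\,dU$ and $n_j=\hat a_j-c_jU$. By \eqref{eq:two}, $\hat c_j-a_jb$ is inner and $dn_j=\partial_j^bN\,db$.

Let $a^*,\hat a^*$ be the variations of $a_j,\hat a_j$ in the direction $l$ at fixed $U$. Let $c^*,\hat c^*$ be those of $c_j,\hat c_j$ at fixed $b$, and put $\vartheta=\partial_l^bU$. We vary the two relations at fixed $b$, and use that $t(b)$ is linear in $q$ and $w$. We find that
\[
\hat c^*-a^*b+(a_j-c_j)\vartheta\,\frac{db}{dU}\ \text{ is inner},\qquad
\hat a^*-c^*U+(a_j-c_j)\vartheta\ \text{ is outer}.
\]
Since $F_{ij}=-\oint\hat c_j\,dn_i$, and $\partial_l^b\partial_i^bN=O(b^{-3})$,
\[
F_{ijl}=-\oint\hat c^*\,dn_i=-\oint\hat c^*a_i\,dU-\oint c_iUc^*\,db .
\]
By the two relations, and because $c_i=O(b^{-2})$,
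\begin{align*}
\oint\hat c^*a_i\,dU&=\oint a^*a_ib\,dU-\oint a_i(a_j-c_j)\vartheta\,db,\\
\oint c_iUc^*\,db&=\oint c_i\hat a^*\,db+\oint c_i(a_j-c_j)\vartheta\,db .
\end{align*}
Moreover $\oint a^*a_ib\,dU=\oint a^*\hat c_i\,dU=-\oint\hat a^*c_i\,db$. Therefore
\[
F_{ijl}=\oint(a_i-c_i)(a_j-c_j)\vartheta\,db .
\]
This is the second formula, as $\vartheta\,db=\Delta_l\,d\zeta/\omega$ and the contour can be deformed to $\Gamma$.
\end{proof}

\section{The critical regime}\label{sec:critical}

In this section $(A,B)$ stays in a compact subset of $(0,\infty)^2$ and $\delta\to0$. All implied constants are uniform. Put
\[
\kappa=\frac{\sqrt{A/B}}{2\pi},\quad \sigma(s)=\log\Big(3+\frac1{|s|}\Big),\quad L=\sigma(\delta),\quad \psi_\theta(s)=\Big|\frac{\delta}{s}\Big|^{\theta}\quad(0<\theta<1).
\]
Whenever $\theta'<\theta$, we have $\psi_\theta/\sigma^j\lesssim\psi_{\theta'}/L^j$. The functions $u$ and $\Delta$ refer to one of the directions $q,w$, and we define $k=\Delta(0)$. For $\zeta\in\Gamma$ we write $r=|\zeta|+|\delta|$.

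\begin{lemma}\label{lem:real}
The following estimates hold.
\begin{itemize}
\item[(a)] $\sP\psi_\theta\lesssim\psi_\theta/\sigma$, and $(1\pm\sP)^{-1}$ are uniformly bounded for the norm $\sup|\cdot|/\psi_\theta$.
\item[(b)] $|su'(s)|\lesssim\sigma(s)^{-2}$ and $|u(s)-u(\delta)|\lesssim\sigma(s)^{-1}$.
\item[(c)] On $\Gamma$ we have $|U'b'|\asymp\sigma(r)$, $U'b'=2\kappa\sigma(r)+O(1+\log\sigma(r))$ and $\Delta=k+O(1/\sigma(r))$. Also $k=O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Away from the origin, $h$, $u$ and their derivatives are bounded. For small $r\ge\delta$, let $f(r)=h(-r)$ and $g(r)=h(r)$, and let $\pi_r(dt)=2r\rho(t)(r+t)^{-3}dt$ on $O$. This measure has mass $\asymp1$, equal to $\kappa+O(\sqrt r+\delta/r)$. Under it, $\log(t/r)$ has exponential tails. By \eqref{eq:h},
\[
-rf'(r)=\int d\pi_r/g .
\]
Each statement below has a mirror image, with $I$ and $O$ exchanged.

As $g\ge1$ we get $|rf'|\lesssim1$, and so $f(t)\lesssim f(r)(1+|\log(t/r)|)$ for all $t,r$. Hence $-rf'\asymp1/g$ and $-rg'\asymp1/f$, which gives $fg\asymp\sigma$. Now $|rf'|/f\lesssim1/\sigma$, so that
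\[
g(r)/g(t)=1+O\big((1+|\log(t/r)|)^4/\sigma(r)\big).
\]
Therefore $-rf'=(\kappa/g)(1+O(1/\sigma+\delta/r))$, and
\begin{equation}\label{eq:fg}
fg=2\kappa\sigma+O(\log\sigma).
\end{equation}

(a) The measure $(r/t)^\theta\rho(t)(r+t)^{-2}dt$ also has bounded mass and exponential tails. Thus $\sP\psi_\theta\lesssim\psi_\theta/(fg)$. So $\sP\psi_\theta\le\psi_\theta/2$ for $|s|$ below a constant. Elsewhere $\sP\psi_\theta\lesssim\delta^\theta$ and $(1-\sP)1=1/h\gtrsim1$. Hence $(1-\sP)(\psi_\theta+C\delta^\theta)\ge\psi_\theta/2$ for a large constant $C$. The claim follows, since $\sP$ is positive and $\delta^\theta\lesssim\psi_\theta$.

(b) Write $u_\pm(r)=u(\pm r)$ and $E=fg\,(u_--u_+)$. Let $e(r)$ be the integral of $|u(t)-u_+(r)|(1+|\log(t/r)|)$ against $\pi_r$, plus its mirror image. Differentiating \eqref{eq:u},
\begin{align*}
rfu_-'&=rf'\,(u_+-u_-)+O(e/g+r),\\
rgu_+'&=rg'\,(u_--u_+)+O(e/f).
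\end{align*}
The main terms cancel in $E'$, and we obtain
\[
|rE'|\lesssim e+r\sigma,\qquad |ru_\pm'|\lesssim|E|/\sigma^2+e/\sigma+r .
\]
Since $u$ is bounded, $|ru_\pm'|\lesssim1/\sigma$. Then $e\lesssim1/\sigma$ and $E=O(\log\sigma)$. This improves the bounds on $|ru'_\pm|$ and $e$ to $(\log\sigma)/\sigma^2$. So $E=O(1)$ and $|ru_\pm'|\lesssim\sigma^{-2}$. Integration gives the second bound, because $u_-(\delta)-u_+(\delta)=O(1/L)$.

(c) The claims on $\Delta$ and $k$ follow from (b) and \eqref{eq:Delta}. For $\zeta$ on the imaginary axis and $r$ small,
\[
|U'(\zeta)-f(r)|\lesssim\int d\pi_r/g\lesssim f/\sigma,
\]
and similarly for $b'$. Now use \eqref{eq:fg}. On the rest of the axis, $|\Im U'|$ and $|\Im b'|$ are bounded below. On the semicircle, $U'$ and $b'$ are close to 1.
\end{proof}

The next lemma ensures that the singular term does not vanish.

\begin{lemma}\label{lem:k}
If $A\le3B$, then $k_w>1/5$.
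\end{lemma}

\begin{proof}
Here $0\le u\le1$ and $\kappa<0.276$. Write $\rho(s)/|s|=\varrho(s)\chi(s)$, where
\[
\varrho(s)=\frac1{2\pi}\sqrt{\frac{s+A}{B-s}},\qquad \chi(s)=\sqrt{1-\delta^2/s^2}.
\]
The function $\varrho$ is increasing, and $\varrho(0)=\kappa$. By \eqref{eq:Delta}, $k_w=1+\int_Ju'\varrho\chi$.

On $I$, the product $\varrho\chi$ vanishes at both ends and has total variation at most $2\kappa$. Integrating by parts against $u-1/2$ gives $|\int_Iu'\varrho\chi|\le\kappa$. On $O$, the function $\chi$ increases from 0, so $|\int_Ou'\kappa\chi|\le\kappa$.

Differentiating \eqref{eq:u} at $t\in O$ gives $|u'(t)|\le2\int_I\rho(s)(t-s)^{-3}ds\le\kappa/t$. With $t=B\xi$ we have $2\pi(\varrho-\kappa)\le2\big((1-\xi)^{-1/2}-1\big)+\sqrt\xi$. Hence
\[
\int_O|u'|(\varrho-\kappa)\le\kappa\,\frac{2\log4+2}{2\pi}<0.76\,\kappa .
\]
Altogether $k_w\ge1-2.76\,\kappa>1/5$.
\end{proof}

For a real point $p_0=(A_0,B_0,\delta_0)$, let $\cN(p_0)$ be the complex domain
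\[
|A-A_0|,\,|B-B_0|<\delta_0^{2/3},\qquad \delta_0/2<|\delta|<2\delta_0,\qquad |\arg\delta|<2\pi/5 .
\]
In the next proof and statement, a subscript 0 denotes the value at $p_0$.

\begin{lemma}\label{lem:complex}
The functions $h,u,\Delta$ extend analytically to $\cN(p_0)$. There is $\theta>0$ such that, on $\Gamma$,
\[
\Delta-\Delta_0=O(\psi_\theta(r)/L^2),\qquad U'b'=U_0'b_0'\,\big(1+O(\psi_\theta(r)/L)\big).
\]
Also $\Delta=k+O(L^{-2})$ on the segment $[-\delta,\delta]$.
\end{lemma}

\begin{proof}
Parametrise $I$ and $O$ by $\xi\in[0,1]$, putting
\[
s=-\sqrt{\delta^2(1-\xi^2)+A^2\xi^2},\qquad t=\sqrt{\delta^2(1-\xi^2)+B^2\xi^2}.
\]
The measures $\rho\,|ds|$ and $\rho\,dt$ become
\[
\frac{(A^2-\delta^2)^2\,\xi^2\sqrt{1-\xi^2}\,d\xi}{-2\pi s\sqrt{(A-s)(B-s)}},\qquad
\frac{(B^2-\delta^2)\,\xi^2\sqrt{(t+A)(t+B)}\,d\xi}{2\pi t\sqrt{1-\xi^2}} .
\]
These are analytic on $\cN(p_0)$, where $-s$ and $t$ stay in a fixed sector of half-angle less than $\pi/2$. We compare quantities at equal $\xi$. The points and the measures change by factors $1+O(\psi_{1/2})$, which are bounded above and below. So the kernel of $K$ changes by a factor $1+O(\psi_{1/2})$, evaluated at the integration variable.

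With $h=h_0(1+\phi)$, Equation \eqref{eq:h} reads
\[
(1+\sP_0)\phi=\frac1{h_0}(K-K_0)\Big(\frac1{h_0(1+\phi)}\Big)+\sP_0\Big(\frac{\phi^2}{1+\phi}\Big).
\]
The first term on the right is $O(\psi_{1/2}/\sigma)=O(\psi_{1/3}/L)$. By Lemma \ref{lem:real}(a), the equation is a contraction on a ball $|\phi|\le C\psi_{1/3}/L$. This gives the analytic extension of $h$. It also shows that $\sP-\sP_0$ has norm $O(1/L)$ in the weighted spaces.

Let $\tilde u=u-u_0(\delta_0)$. Equation \eqref{eq:u} becomes
\[
h\tilde u-K(\tilde u/h)=S\mathbf 1_I-u_0(\delta_0).
\]
Insert $\tilde u_0=O(1/\sigma)$ and divide by $h$. The error is $O(\psi_{1/3}/(L\sigma))=O(\psi_{1/4}/L^2)$. Hence $u-u_0=O(\psi_{1/4}/L^2)$. In the differentiated equation
\[
h(s)\,su'(s)=sS'(s)\mathbf 1_I+\int\big(u(t)-u(s)\big)\frac{2s\,\rho(t)\,dt}{h(t)(t-s)^3}
\]
the kernel has exponential tails and mass $O(h(s)/\sigma)$. So $su'-s_0u_0'=O(\psi_{1/5}/L^2)$.

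The estimates on $\Gamma$ now follow from \eqref{eq:Delta} and from the integrals defining $U'$ and $b'$. Finally, the segment $[-\delta,\delta]$ meets $I$ and $O$ at angles at least $\pi/5$. For $\zeta$ on this segment and small $\xi$ we thus have $|\rho\,dt/(t-\zeta)|\lesssim d\xi$, and likewise on $I$. Then \eqref{eq:Delta} gives the last claim.
\end{proof}

The identities of Section \ref{sec:analytic} persist in $\cN(p_0)$ by analytic continuation. Summing the bound $k-k_0=O(L^{-2})$ over dyadic values of $\delta_0$, we see that
\begin{equation}\label{eq:klimit}
k\text{ has a limit as }\delta\to0\text{ within the union of the }\cN(A_0,B_0,\delta_0),
\end{equation}
for fixed $A_0$ and $B_0$.

\begin{lemma}\label{lem:fourth}
Let $|\delta|=\delta_0$, $|\arg\delta|\le\pi/3$ and $|A-A_0|,|B-B_0|\le\delta_0^{2/3}/2$. In each of the directions $q,w$,
\begin{equation}\label{eq:flow}
\dot A,\ \dot B=O(L),\qquad (\delta^2)^{\displaystyle\cdot}=-\frac{k}{\pi^2\kappa^2}+o(1).
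\end{equation}
The third derivatives of $F$ are bounded, and the tensor of fourth derivatives is
\begin{equation}\label{eq:fourth}
\nabla^4F=\Lambda\,\big(k^{\otimes4}+o(1)\big),\qquad \Lambda=\frac1{16\pi^4\kappa^5\delta^2L^2},\quad k=(k_q,k_w).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\int_I\rho$ and $M_O=\int_O\rho$. Expanding $\omega$ at infinity gives $M-M_O=w$. Let also
\[
\varepsilon=\int_{-\delta}^\delta\omega\,d\zeta=\pi^2\kappa\delta^2(1+O(\delta^2)).
\]
From $\dot\omega=-\Theta'-2\Delta/\omega$ we get
\[
\dot M=\oint_\Gamma\frac{\Delta\,d\zeta}\omega=O(L),\qquad
\dot\varepsilon=u(-\delta)-u(\delta)-2\int_{-\delta}^\delta\frac{\Delta\,d\zeta}\omega=-\frac k\kappa+O(1/L).
\]
The derivatives of $M$ and $M_O$ in $\delta^2$ are $O(L)$. At $\delta=0$ we have $\partial_AM>0>\partial_BM$ and $\partial_AM_O,\partial_BM_O>0$, so their Jacobian in $(A,B)$ is non-zero. Solving for $\dot p$ gives \eqref{eq:flow}.

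Let $X=\Delta_i\Delta_j\Delta_l/(U'b')^2$. On $\Gamma$ we have $|\omega|\asymp r$ and $X=O(\sigma^{-2})$, so $F_{ijl}$ is bounded by \eqref{eq:derivs}. Now let $p$ range over $\cN(p_0)$. By Lemma \ref{lem:complex}, $X-X_0=O(\psi_\theta/L^3)$ for some $\theta>0$. This difference contributes $O(L^{-3})$ to $F_{ijl}(p)-F_{ijl}(p_0)$. For $\zeta=i\eta$,
\[
\frac1\omega-\frac1{\omega_0}=\frac1{2\pi\kappa}\Big(\frac1{\sqrt{\delta^2+\eta^2}}-\frac1{\sqrt{\delta_0^2+\eta^2}}\Big)+O\Big(\frac{\delta_0^{2/3}}r+\frac{\delta_0^2}{r^2}\Big).
\]
The bracket is $O(\delta_0^2/r^3)$, and its integral over the real line is $-2\log(\delta/\delta_0)$. By Lemma \ref{lem:real}(c), $X_0=(k_ik_jk_l+o(1))/(2\kappa L)^2$ for $r\le\delta_0L^2$. The remaining range is negligible. Therefore
\[
F_{ijl}(p)-F_{ijl}(p_0)=-\frac{k_ik_jk_l\log(\delta/\delta_0)+o(1)}{8\pi^2\kappa^3L^2}
\]
uniformly on $\cN(p_0)$. Cauchy's estimates give
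\[
\frac{\partial F_{ijl}}{\partial(\delta^2)}=-\frac{k_ik_jk_l+o(1)}{16\pi^2\kappa^3\delta^2L^2},\qquad
\partial_AF_{ijl},\ \partial_BF_{ijl}=O(\delta_0^{-2/3}).
\]
Together with \eqref{eq:flow}, this proves \eqref{eq:fourth}.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asym}

Let $x_c$ be the radius of convergence of $D$. It is positive by \cite{gn}. From \eqref{eq:graphs} we have $D\ge xR^2$ and $R\ge1+D$. Hence $R$ has the same radius, $x_c\le1/4$, and both series converge at $x_c$. For $x<x_c$, the point $(z,v)=(xR^2,D)$ is interior to the domain of convergence of $T$.

Following \eqref{eq:netmaps}, define $\Psi(z,v)=(q,w)$ by
\[
w=\frac v{1+v}-z-2\tau_0,\qquad q=ze_1^2,\qquad e_1=\frac1{(1+v)^2}-2\tau_1 .
\]
For small $x>0$, the pair $(q,w)=(x+O(x^2),O(x^2))$ comes from a small real parameter $p(x)$ with $\beta=1$. Let $(0,x_*)$ be the largest subinterval of $(0,x_c)$ along which $p(x)$ can be continued.

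Near each point of this path, \eqref{eq:link} holds by analytic continuation, with $\widehat D=v$ and $\widehat R=1/e_1$. It provides an analytic inverse of $\Psi$. Since $\log(1+v)=z+\tau_0$, we have $w=v/(1+v)-\log(1+v)-\tau_0<0$. Thus $A<3B$ along the path.

\begin{lemma}\label{lem:path}
As $x\to x_*$, the derivatives $dz/dx$ and $dv/dx$ stay between positive constants, the derivatives of $\Psi$ and $\Psi^{-1}$ are bounded, $(A,B)$ stays in a compact subset of $(0,\infty)^2$, and $\delta\to0$.
\end{lemma}

\begin{proof}
Put $e_2=(1+v)^{-2}-2\partial_v\tau_0$ and
\[
e_3=\frac1z-\frac4{e_1}\Big(\partial_z\tau_1+\big((1+v)^{-3}+\partial_v\tau_1\big)\frac{1+2\partial_z\tau_0}{e_2}\Big).
\]
Then $e_3$ is the derivative of $\log q$ in $z$ at fixed $w$. The Jacobian of $\Psi$ is $qe_2e_3$, and it does not vanish. For small $x$ the three $e_i$ are positive. As long as they are, $e_1e_2\ge4z/(1+v)^3$ and $e_1,e_2\le1$. So they remain positive by continuity. Moreover $e_1$, $e_2$ and $q$ are bounded below, and the first derivatives of $\tau_0,\tau_1,\Psi$ are bounded.

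By \eqref{eq:graphs}, $x=ze_0^2$ with $e_0=(1+v)^{-1}-\tau_1\ge(1+v)e_1$. Along the path,
\[
\frac{dv}{dz}=\frac{1+\partial_z\tau_0}{(1+v)^{-1}-\partial_v\tau_0},\qquad
\frac{d\log x}{dz}=\frac1z-\frac2{e_0}\Big(\partial_z\tau_1+\big((1+v)^{-2}+\partial_v\tau_1\big)\frac{dv}{dz}\Big).
\]
Each subtracted term is at most half of the corresponding term in $e_3$. Hence $1/(2z)\le d\log x/dz\le1/z$, and the first claim follows.

On $I$ we have $\rho(s)/(B-s)\le\frac1{2\pi}\sqrt{(A-|s|)/|s|}$, so that $1=b(B)\ge3B/2+A/4$. Thus $A$ and $B$ are bounded. Since $q\le\nu$, the length $B-\delta$ is bounded below. By \eqref{eq:link}, $2F_w\ge q^2(\widehat R-1)\ge2q^2v$, so $A-\delta$ is bounded below by \eqref{eq:Fw}. The $F_{ij}$ are now bounded by \eqref{eq:derivs}, and hence so is the derivative of $\Psi^{-1}$.

Suppose that $p(x)$ has an accumulation point with $\delta>0$. By Lemma \ref{lem:linear} it converges to this point, and $(z,v)$ are local coordinates there. So $\tau_0$ and $\tau_1$ continue analytically, and by the above inequalities so do $D$ and $R$. Pringsheim's theorem gives $x_*<x_c$. Then $p(x)$ can be continued beyond $x_*$, a contradiction.
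\end{proof}

\paragraph{Proof of Theorem \ref{th:main}.}
\emph{The singularity of the cores.} Along the path, Lemmas \ref{lem:k} and \ref{lem:fourth} apply, and $|k|\asymp1$. Equations \eqref{eq:link} express $(\widehat R,\widehat D)$ as an invertible affine function of $\nabla F$, with coefficients depending on $q,w,F$. Equations \eqref{eq:netmaps} define an analytic diffeomorphism from $(q,w,\widehat R,\widehat D)$ to $(z,v,\tau_0,\tau_1)$. By Lemma \ref{lem:path}, the change between the coordinates $(q,w)$ and $(z,v)$ is uniformly non-degenerate.

We apply the chain rule, in which only the terms containing $\nabla^4F$ are unbounded. It shows that the derivatives of $\tau=(\tau_0,\tau_1)$ up to order two are bounded, and that
\begin{equation}\label{eq:tau}
\nabla^3\tau=\Lambda\,\big(\eta\otimes\xi^{\otimes3}+o(1)\big).
\end{equation}
Here $\xi$ is the covector $k$ written in the coordinates $(z,v)$, and $\eta$ is a vector, with $|\xi|\asymp|\eta|\asymp1$.

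All derivatives of $\tau_0$ and $\tau_1$ are non-negative. So, after possibly changing the signs of both $\eta$ and $\xi$, their entries are at least $-o(1)$. Since $z'$ and $v'$ are bounded below, $|\xi\cdot(z',v')|=|k\cdot(q',w')|$ is bounded below too.

By \eqref{eq:flow}, $d(\delta^2)/dx$ is therefore bounded away from zero. It is negative, because $\delta\to0$. Also $A',B'=O(L)$, so $(A,B)$ tends to a limit $(A_0,B_0)$, with error $O(\delta^2L)$. Now $k$ converges by \eqref{eq:klimit}, and $F,\nabla F,\nabla^2F$ converge because $\nabla^3F$ is bounded. Hence $\eta,\xi,z',v'$ converge, and
\[
\delta^2\sim\lambda(x_*-x)\qquad\text{for some }\lambda>0 .
\]

\emph{Continuation to a sector.} By the formulas in the proof of Lemma \ref{lem:path}, $(q',w')$ is an analytic function of $(q,w,F,\nabla F,\nabla^2F)$ near its limiting value. So $p$, $F$, $\nabla F$ and $\nabla^2F$ satisfy an analytic system of differential equations in $x$.

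Starting from a real point, we solve it along the arc $|x_*-x|=\epsilon$, $|\arg(x_*-x)|\le3\pi/5$. While Lemma \ref{lem:fourth} applies, $A$ and $B$ change by $O(\epsilon\log(1/\epsilon))$, and $F,\nabla F,\nabla^2F$ change by $O(\epsilon)$. Thus $d(\delta^2)/dx=-\lambda+o(1)$, and the solution stays in the range of the lemma. Therefore $D$ and $R$ continue to a sector of half-angle $3\pi/5$ at $x_*$. There $\delta^2\sim\lambda(x_*-x)$, and \eqref{eq:tau} holds with the same limits.

\emph{The singularity of $D$.} Write \eqref{eq:graphs} as a fixed-point system for $(D,R)$ with non-negative coefficients, and let $\sJ$ be its Jacobian matrix, whose entries are positive. The vector $(D',R')$ is positive and bounded, and $(1-\sJ)(D',R')$ is bounded below. So the spectral radius of $\sJ$ is less than 1 at $x_*$, and $(1-\sJ)^{-1}$ has positive entries. Differentiating three times,
\[
(1-\sJ)\binom{D'''}{R'''}=\Lambda\,\big(\xi\cdot(z',v')\big)^3(1+D)\binom{\eta_0}{R\eta_1}+o(\Lambda).
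\]
The limit of $\eta$ is non-negative and non-zero. Hence, for some $C>0$,
\begin{equation}\label{eq:sing}
D'''(x)\sim C\Big(1-\frac x{x_*}\Big)^{-1}\Big(\log\frac1{1-x/x_*}\Big)^{-2}
\end{equation}
in the sector. In particular $x_*=x_c$. That is, the radius of convergence is the value of $x$ at which $I$ and $O$ touch.

\emph{The coefficients.} We finish as in \cite{bgw}. Let $|x|=x_c$ and $x\ne x_c$. The series $z(x)$ and $D(x)$ have positive coefficients, so $|z(x)|<z(x_c)$ and $|D(x)|<D(x_c)$. Thus $T$ is analytic at $(z(x),D(x))$, and $\sJ(x)$ is dominated entrywise by $\sJ(x_c)$. By the implicit function theorem, $D$ is analytic at $x$.

The transfer theorems \cite[Theorems VI.2 and VI.3]{fs} now apply to \eqref{eq:sing} and give $[x^n]D'''\sim Cx_c^{-n}(\log n)^{-2}$. Since $[x^{n-2}]D=(4n-6)\ell_n/n!$, the theorem follows with $\gamma=1/x_c$. \qed

\paragraph{Proof of Corollary \ref{coro}.}
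If $(\ell_n)$ were $P$-recursive, $D'''$ would satisfy a linear differential equation with polynomial coefficients. Near a singular point, in a small sector, a solution of such an equation has an asymptotic expansion built from exponentials, powers, and polynomials in the logarithm \cite{fgs}. This is incompatible with the negative power of the logarithm in \eqref{eq:sing}. \qed

\section*{Tables}

Table \ref{tab} gives the first values, which can be checked by hand. Listing the smallest cores gives
\[
T=\tfrac12z^4v+(2v+5v^2)z^5+\big(\tfrac16+O(v)\big)z^6+\cdots,
\]
and the entries then follow from \eqref{eq:graphs} and \eqref{eq:netmaps}. The first 3-connected Laman graph with a cycle of length four that is planar is the triangular prism.

\begin{table}[htb]
\centering
\begin{tabular}{crrr}
\toprule
$n$ & $\ell_n$ & 3-connected & rooted Laman maps\\
\midrule
3 & 1 & 0 & 1\\
4 & 6 & 0 & 5\\
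5 & 100 & 0 & 42\\
6 & 3345 & 60 & 459\\
\bottomrule
\end{tabular}
\caption{Labelled planar Laman graphs, those among them that are 3-connected (with $n\ge4$), and rooted Laman maps, on $n$ vertices.}\label{tab}
\end{table}

\end{document}
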